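# On the Complexity of Vassiliev Knot Invariants

Claude

*Autonomous unpublished manuscript*

Polyak and Viro [PV1], [PV2] showed that the Casson invariant of a knot is a signed count of pairs of crossings in any of its diagrams. By a theorem of Goussarov [GPV], every Vassiliev invariant of degree $k$ is given by a similar count of $k$-tuples. Thus for a diagram with $n$ crossings it can be found in about $n^k$ steps. Much of the appeal of these formulas is that one can calculate with them, and it is natural to ask how far they are from the best possible. The best general bound known to us, roughly $n^{\lceil k/2\rceil}$, is due to D. Bar-Natan, I. Bar-Natan, Halacheva and Scherich [BBHS].

For some invariants the exponent does not have to grow with the degree at all. Two sources of such invariants are known. The first is the Alexander polynomial, which is a determinant, together with its perturbations studied by Bar-Natan and van der Veen [BV1], [BV2]. The second is the coefficient of a fixed power of $z$ in the HOMFLYPT polynomial, which Vertigan computed by dynamic programming, see Przytycki [Pr]. The two methods seem to have nothing in common.

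Little was known in the opposite direction. The Jones polynomial as a whole is #P-hard [JVW]. But this does not prevent its $k$-th Taylor coefficient from being computable in time $f(k)n^3$. As far as we know, it has not been excluded that every Vassiliev invariant can be computed in cubic time.

In this paper we determine which families of rational Vassiliev invariants can be computed with a bounded exponent. Take the Jacobi diagrams on which the weight systems of the family do not vanish, and shrink the knot in each of them to a point. If the resulting graphs avoid some pyramid (the cone over a square grid) as a minor, then the exponent is bounded. One algorithm serves in all these cases, and it explains both known sources. If all pyramids occur, then the family is as hard as counting cliques in a graph.

The second alternative holds for the Jones polynomial and for every quantum invariant coming from a simple Lie algebra. Under the Exponential Time Hypothesis, the $k$-th coefficient of such an invariant needs time $n^{\Omega(k/\log k)}$. So the exponent in Gauss diagram formulas is optimal up to a logarithmic factor.

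The algorithms and reductions below are unconditional. The lower bounds deduced from the reductions depend on standard hypotheses of complexity theory. Our model is the classification of homomorphism problems by Grohe [Gr] and Dalmau and Jonsson [DJ]. The idea that a linear combination of counts is as hard as its hardest term comes from Curticapean, Dell and Marx [CDM]. In those papers the relevant quantity is treewidth. For knots it is not: large grids in a Jacobi diagram are harmless unless they can be reached from the knot at every vertex.

The results are stated in Section 1. In Section 2 we encode counting problems in knots and prove the lower bounds. In Section 3 we rewrite the Kontsevich integral as a state sum in which the order of points on the knot is replaced by Lie brackets. In Section 4 we evaluate this sum.

## 1. The Height of a Vassiliev Invariant

**1.1. Jacobi Diagrams and Pyramids.** We work with long knots and rational coefficients. A *Jacobi diagram* is a graph whose vertices are univalent or trivalent. The univalent ones, called *legs*, lie on an oriented line, the trivalent ones are cyclically oriented, and each component has a leg. The degree is half the number of vertices. Denote by $\mathcal A$ the algebra of Jacobi diagrams modulo the STU and one-term relations, see [BN1].

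Let $Z$ be the Kontsevich integral, normalized to be $1$ on the unknot. It is multiplicative under connected sum. Every Vassiliev invariant of degree at most $k$ can be written in a unique way as
$$v=W\circ Z,\qquad W=w_0+\dots+w_k,$$
where $w_i$ is a functional on the part of $\mathcal A$ of degree $i$. The functional $w_k$ is the *symbol* of $v$. An invariant is given to an algorithm by the table of values of $W$. A knot is given by a diagram, and $n$ always stands for the number of its crossings.

For a Jacobi diagram $D$, let $G(D)$ be the connected graph obtained by identifying all the legs to one vertex, the *root*. The *support* of $v$ is the set of graphs $G(D)$ with $W(D)\ne0$.

Recall that $H$ is a *minor* of $G$ if $G$ contains disjoint connected sets $X_u$, one for each vertex $u$ of $H$, such that $X_u$ and $X_{u'}$ are adjacent whenever $u$ and $u'$ are. The *pyramid* $P_t$ is the $t\times t$ grid together with one more vertex, the *apex*, joined to all the others.

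The *height* of $v$ is the greatest $t$ such that $P_t$ is a minor of a graph in the support of $v$. If there is no such $t$, the height is $0$.

**1.2. The Theorems and their Corollaries.** Below $f$ denotes various computable functions, and $C$ denotes various absolute constants.

**Theorem 1.1.** *For every $t$ there are a number $c(t)$ and an algorithm which computes any Vassiliev invariant $v$ of height at most $t$ in time $f(v)\,n^{c(t)}$.*

*If each graph in the support of $v$ has treewidth at most $g$ or Euler genus at most $g$, then $v$ can be computed in time $f(v)\,n^{C(g+1)}$.*

For the converse we use two standard notions. A parameterized problem is *#W[1]-hard* if counting $t$-cliques reduces to it by a fixed-parameter Turing reduction. If such a problem has an algorithm whose exponent does not depend on the parameter, then so does counting cliques, that is, FPT = #W[1]. The *Exponential Time Hypothesis* (ETH) says that for some $\delta>0$ satisfiability of 3-CNF formulas in $N$ variables cannot be decided in time $O(2^{\delta N})$.

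**Theorem 1.2.** *Let $\mathcal V$ be a recursively enumerable family of Vassiliev invariants of unbounded height. Then computing $v(K)$, with $v\in\mathcal V$ as the parameter, is #W[1]-hard.*

*If ETH holds, there are $\alpha>0$ and $t_0$ such that no Vassiliev invariant of height $t\ge t_0$ can be computed in time $O(n^{\alpha t/\log t})$.*

**Corollary 1.3.** *Assume ETH. For any family of rational Vassiliev invariants the following conditions are equivalent:*

1. *there is $c$ such that each invariant of the family can be computed in time $O(n^c)$;*
2. *the heights of the invariants are bounded.*

**Example 1.4.** Suppose that $W$ vanishes on every diagram having a component with first Betti number greater than $g$. Then the graphs in the support have treewidth at most $g+2$. So all coefficients of the $g$-loop part of the Kontsevich integral can be computed with exponent $O(g)$, whether or not they come from a Lie algebra. The case $g=1$ is that of the Alexander polynomial [BG].

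**Example 1.5.** Expand the $\mathfrak{sl}_N$ specialization of the HOMFLYPT polynomial at $q=e^h$, and take the coefficient of $h^kN^{k-2i}$. Its weight system counts, with signs, orientable thickenings of genus $i$ of the diagram with some chords deleted, see [BN1]. Chords become loops in $G(D)$ and do not affect its genus. Hence the support consists of graphs of Euler genus at most $2i$, and the exponent is $O(i+1)$ for all $k$.

Now let $\mathfrak g$ be a complex simple Lie algebra and $V$ a nontrivial finite-dimensional irreducible representation. Normalize the corresponding quantum invariant of unframed knots to be $1$ on the unknot. Let $v_k^{\mathfrak g,V}$ be the coefficient of $h^k$ in its expansion at $q=e^h$. For $\mathfrak{sl}_2$ and $V=\mathbb C^2$ these are the Taylor coefficients of the Jones polynomial.

**Theorem 1.6.** *The invariants $v_k^{\mathfrak g,V}$ have unbounded height, so computing them, with $k$ as the parameter, is #W[1]-hard. If ETH holds, there is $\alpha=\alpha(\mathfrak g,V)>0$ such that for all large $k$ the invariant $v_k^{\mathfrak g,V}$ cannot be computed in time $O(n^{\alpha k/\log k})$.*

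**Corollary 1.7.** *Assume ETH. There is $\alpha>0$ such that for large $i$ neither of the following can be computed in time $O(n^{\alpha i/\log i})$:*

1. *the coefficients of $z^0,z^2,\dots,z^{2i}$ in the HOMFLYPT polynomial;*
2. *the lines $0,1,\dots,i$ of the Melvin–Morton–Rozansky expansion of the colored Jones polynomial.*

Indeed, either collection gives the Jones polynomial modulo $h^{i+1}$.

**Remark 1.8.** Our bound for $c(t)$ comes from the structure theory of graph minors and is far larger than the lower bound of Theorem 1.2. We do not determine its true growth.

**1.3. Nonassociative Presentations.** We shall need the combinatorial construction of $Z$, see [BN2], [LM]. Fix a rational Drinfeld associator $\Phi$ [Dr]. It is the exponential of a Lie series in $a=t_{12}$ and $b=t_{23}$.

A *presentation* $P$ of a long knot is a decomposition into elementary parenthesized tangles, which we call *slices*. A slice contains a crossing, a maximum, a minimum, or a change of parentheses. From a diagram one constructs a presentation of size $O(n^C)$ in time $O(n^C)$.

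To a crossing one assigns $\exp(\pm t_{12}/2)$. To a change of parentheses one assigns $\Phi^{\pm1}$, cabled and oriented according to the three groups of strands involved. To an extremum one assigns the empty diagram. Denote the product of these by $z(P)$. On parenthesized braids $z$ commutes with cabling and reversal of strands.

Let $U$ be the presentation of the long unknot with one maximum and one minimum, and put $\nu=z(U)^{-1}$. If $P$ presents $K$ and has $\mu$ maxima, then
$$Z(K)=z(P)\,\nu^{\mu}.\tag{1}$$

## 2. From a Weight System to a Counting Problem

**2.1. The Counting Problem.** Let $H$ be a simple graph. An *$H$-instance* of size $m$ consists of a relation $R_{uu'}\subset\{1,\dots,m\}^2$ for each edge $uu'$ of $H$. A *solution* assigns a number $i_u$ to each vertex $u$ so that $(i_u,i_{u'})\in R_{uu'}$ for all edges. We use two known facts.

**(A)** Counting solutions, when $H$ is the $t\times t$ grid and $t$ is the parameter, is #W[1]-hard [Gr], [DJ].

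**(B)** If ETH holds, there is $\alpha_0>0$ with the following property. For no fixed graph $H$ of treewidth $\tau\ge2$ can the existence of a solution be decided in time $O(m^{\alpha_0\tau/\log\tau})$. This is the theorem of Marx [Ma], in the form for a fixed graph given in [CCMM].

Say that a Jacobi diagram $D$ *contains $H$ at the knot* if the cone over $H$ is a minor of $G(D)$, with the root lying in the set which represents the apex.

**Theorem 2.1.** *Let $v$ be an invariant of degree at most $k$ with symbol $w$. Suppose that $w(D)\ne0$ for a diagram $D$ of degree $k$ which contains $H$ at the knot. Then there is a number $\kappa\ne0$ with the following property. From any $H$-instance of size $m$ one can construct, in time $f(v)\,m^C$, at most $8^k$ knot diagrams $K_j$ and signs $\varepsilon_j$ such that*
$$\sum_j\varepsilon_j\,v(K_j)=\kappa\cdot(\text{the number of solutions}).$$

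The proof occupies the next two subsections.

**2.2. Bringing the Diagram to the Knot.** Let $S$ be the set representing the apex and $X_u$ the sets representing the vertices of $H$.

Suppose that a trivalent vertex is adjacent to the root. The STU relation at this edge writes $D$ as a difference of two diagrams. The graph of each of them is $G(D)$ with this edge contracted, and $w$ is nonzero on at least one of them. Repeating this, we may assume that $S$ consists of the root alone.

A vertex outside all the sets can be contracted to the root if it is adjacent to the root, or added to $X_u$ if it is adjacent to $X_u$. Since $G(D)$ is connected, we may thus assume that the sets $X_u$ contain all the trivalent vertices. Put $\kappa=w(D)$ for the diagram so obtained.

In each $X_u$ choose a spanning tree, and add to it one edge going to the line. We have chosen as many edges as there are trivalent vertices, so exactly $k$ edges of $D$ remain. Call them *chords*, and call their $2k$ ends *letters*. A word in which each letter occurs once determines a chord diagram.

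By STU, the tree in $X_u$ expands into a Lie monomial $L_u$ in the letters attached to it. Regard also each letter lying on the line as a Lie monomial of length one. Then
$$D=L_1L_2\cdots L_q,\tag{2}$$
where the factors are all these Lie monomials, taken in their order on the line. We call them *blocks*.

**2.3. The Knots.** Take an $H$-instance of size $m$. Give each block $L_u$ the set of indices $\{1,\dots,m\}$, and each block of length one a single index. For each edge $uu'$ of $H$ choose one chord $e$ joining $X_u$ to $X_{u'}$, and put $R_e=R_{uu'}$. For every other chord let $R_e$ consist of all pairs of indices of its two ends.

Choose one word $\pi_r$ in the expansion of each block $L_r$. Let $\varepsilon(\pi)$ be the product of their signs. There are at most $4^k$ choices of $\pi$. On a line mark disjoint intervals $(x,i)$, where $x$ is a letter and $i$ is an index of its block. Order them first by blocks, then by $i$, and then by the place of $x$ in $\pi_r$.

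For each chord $e=xy$ and each $(i,j)\in R_e$, join the intervals $(x,i)$ and $(y,j)$ by an arc. Say that this arc has *type* $e$. We get a chord diagram with $M\le km^2$ arcs.

Realize it by a singular knot. To do this, pull a thin finger from one end of each arc along the arc and across its other end, and make one of the two crossings there a double point. The resulting diagram has $O(M^2)$ crossings.

For a set $J$ of types, let $K_{\pi,J}$ be the knot in which the double points with types in $J$ are resolved positively and the others negatively. We claim that
$$\sum_{\pi}\sum_J\varepsilon(\pi)(-1)^{k-|J|}\,v(K_{\pi,J})=\kappa\cdot(\text{the number of solutions}).\tag{3}$$

For a set $B$ of double points, let $K_\pi^B$ be the singular knot in which the points of $B$ are kept and the others are resolved negatively. By the Vassiliev skein relation, $v(K_{\pi,J})$ is the sum of $v(K^B_\pi)$ over all $B$ whose types lie in $J$. After the alternating summation over $J$, only the sets $B$ containing all $k$ types remain. Those with more than $k$ points contribute zero.

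So we are left with sets $B$ containing exactly one point of each type. Such a set is a function $x\mapsto i(x)$ on the letters, with $(i(x),i(y))\in R_e$ for each chord $e=xy$. It contributes the value of $w$ on the word obtained from $\pi_1\cdots\pi_q$ by sorting the letters of each block by their indices, letters with equal indices keeping their order.

Fix the function $i$ and sum over $\pi$. Sorting a word is the same as applying the iterated coproduct, for which the letters are primitive, taking the component prescribed by $i$, and multiplying the tensor factors. A Lie monomial is primitive. Therefore sorting takes $L_r$ to zero unless all its letters have the same index, and in that case it leaves $L_r$ unchanged.

The functions $i$ which are constant on blocks are exactly the solutions of the instance. By (2), each of them contributes $w(D)$. This proves (3) and Theorem 2.1. $\square$

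**2.4. Separating the Homogeneous Parts.** Theorem 2.1 sees only the symbol, whereas the height may be attained on a lower term $w_i$. To reach that term we rescale the Kontsevich integral by an operation on knots. The operation is an integral approximation to the action of Drinfeld's Grothendieck–Teichmüller group [Dr]; compare Furusho [Fu].

**Lemma 1.** *Let $v=(w_0+\dots+w_k)\circ Z$. All the numbers $w_i(Z(K))$ can be computed in time $f(v)\,n^C$ from the values of $v$ on $(k+1)^2$ knots, whose diagrams are constructed in the same time.*

*Proof.* We calculate modulo terms of degree greater than $k$. Let $\psi_\lambda$ multiply the part of degree $i$ by $\lambda^i$.

Consider the free group generated by the pure braids $\sigma_1^2$ and $\sigma_2^2$ on three strands. The map $z$ takes these braids to $e^a$ and $\Phi^{-1}e^b\Phi$. Hence it identifies the Malcev completion of the nilpotent quotient of class $k$ of this group with the group of exponentials of Lie polynomials in $a$ and $b$.

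The Malcev coordinates of $\Phi^{-1}\psi_\lambda(\Phi)$ are rational polynomials in $\lambda$ which vanish at $\lambda=1$. So they are integers whenever $\lambda-1$ is divisible by a suitable even number. For each such $\lambda$ there is an actual pure braid $\beta_\lambda$ with
$$\Phi\, z(\beta_\lambda)=\psi_\lambda(\Phi).$$

Given a presentation $P$, replace each crossing by its $\lambda$-th power. At each change of parentheses insert the corresponding cable of $\beta_\lambda^{\pm1}$. Since $\lambda$ is odd, we obtain a presentation $P^\lambda$ of a knot $K^\lambda$. It has the same number $\mu$ of maxima, its size is at most $f(k)n^C$ for fixed $\lambda$, and $z(P^\lambda)=\psi_\lambda z(P)$.

Let $E$ be the knot presented by $U^\lambda$. By (1), $Z(E)=\psi_\lambda(\nu)^{-1}\nu$. Since $\mathcal A$ is commutative,
$$Z(K^\lambda)=\psi_\lambda(Z(K))\,Z(E)^{\mu}.$$

Thus the value of $v$ on the connected sum of $K^\lambda$ with $j$ copies of $E$ is $W\big(\psi_\lambda(Z(K))Z(E)^{\mu+j}\big)$. This is a polynomial in $j$ of degree at most $k$. Find it from $j=0,\dots,k$ and substitute $j=-\mu$. The result is $\sum_i\lambda^iw_i(Z(K))$. It remains to do this for $k+1$ values of $\lambda$, which depend only on $k$, and to interpolate again. $\square$

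**2.5. The Proof of Theorem 1.2.** Let $v$ have height at least $2t$. Then $P_{2t}$ is a minor of $G(D)$ for some $D$ with $w_i(D)\ne0$, where $i$ is the degree of $D$.

Since $G(D)$ is connected, we may enlarge one of the sets of this minor so that it contains the root. If this set represents a vertex of the grid, merge it with the set representing the apex. One of the four $t\times t$ quarters of the grid avoids that vertex. So $D$ contains the $t\times t$ grid at the knot.

By Theorem 2.1, counting solutions for this grid reduces to computing $w_i\circ Z$. By Lemma 1, this in turn reduces to computing $v$. The exponents of both reductions are absolute constants.

For the first statement, given $t$, enumerate $\mathcal V$ until an invariant of height at least $2t$ appears, and apply (A). For the second, note that an algorithm for $v$ with exponent $c$ gives an algorithm for the grid with exponent at most $C(c+1)$. The grid has treewidth $t$, so (B) applies. $\square$

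**2.6. The Proof of Theorem 1.6.** By [LM], $v_k^{\mathfrak g,V}=w_k\circ Z$, where $w=\sum w_k$ is the deframed weight system of $(\mathfrak g,V)$. It is multiplicative. On a diagram none of whose components is a chord, deframing changes nothing, and $w$ is the usual contraction of tensors followed by the normalized trace in $V$.

**Lemma 2.** *There is $B=B(\mathfrak g,V)$ such that for every simple cubic graph $H$ with $p$ vertices and every $k\ge Bp$, the weight system $w_k$ is nonzero on a diagram containing $H$ at the knot.*

*Proof.* Put the structure tensor of $\mathfrak g$ at each vertex of $H$ and an endomorphism of $\mathfrak g$ on each edge, and contract. The result is nonzero for suitable endomorphisms of rank one.

By Burnside's theorem, $\operatorname{End}\mathfrak g$ is spanned by the products $\operatorname{ad}x_1\cdots\operatorname{ad}x_d$, where $d\ge2$ and $d$ is bounded in terms of $\mathfrak g$. Hence we can attach a bounded number of legs, at least two, to each edge of $H$ so that the resulting graph defines a nonzero tensor
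$$\sum x_1\otimes\dots\otimes x_r\in\mathfrak g^{\otimes r}.$$

The representation $\rho$ on $V$ is faithful. So there are matrix units $M_1,\dots,M_{r-1}\in\operatorname{End}V$ with
$$\sum\rho(x_1)M_1\rho(x_2)\cdots M_{r-1}\rho(x_r)\ne0 .$$
By Burnside's theorem again, each $M_j$ can be replaced by a product of a bounded number of operators $\rho(y)$, keeping the sum nonzero.

Attach the $r$ legs to the line in order. For each factor $\rho(y)$ attach, at the corresponding place, an edge with a free end. This figure $A$ defines a nonzero tensor with components $A_I\in\operatorname{End}V$, where $I$ runs over labelings of the free ends by elements of a basis of $\mathfrak g$.

Place the mirror image of $A$ next to $A$ on the line, and join the corresponding free ends. Choose an orthonormal basis of the compact form of $\mathfrak g$ and an invariant Hermitian form on $V$. Then the trace of the diagram obtained is a nonzero multiple of
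$$\sum_I\operatorname{tr}(A_IA_I^*)>0 .$$

Insert a bubble into each chord. This multiplies the trace by a power of the nonzero Casimir eigenvalue of the adjoint representation. We now have a diagram without chords, of degree $O(p)$, on which $w$ is nonzero. It contains $H$ at the knot: on each edge of $H$ divide the new vertices between the two ends, giving at least one to each end.

Finally, $w$ is nonzero on a chord with one bubble and on a chord with two bubbles. They have degrees $2$ and $3$. Multiplying by these, we can raise the degree by any number greater than $1$. $\square$

Every grid is a minor of a cubic graph, so Lemma 2 shows that the heights are unbounded. Next, for every large even $p$ there is a cubic expander with $p$ vertices [Bo], and its treewidth is at least a fixed fraction of $p$. Take $p$ close to $k/B$ and apply Theorem 2.1 and (B). This proves Theorem 1.6. $\square$

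## 3. From the Kontsevich Integral to a State Sum

**3.1. The Trouble with the Order.** A Gauss diagram formula compares the positions of consecutive points on the knot. These comparisons add edges to the diagram, and the enlarged graph may be complicated even when $G(D)$ is very simple. This happens already for the Alexander polynomial.

We shall remove the comparisons by means of the Campbell–Hausdorff formula, as in [BGRT], and apply this formula along a dyadic subdivision of the knot. Dyadic intervals are also used, in a different way, in [BBHS]. The variables will then interact only along the edges of $G(D)$. Moreover, all the variables on a suitable path to the root will be nearly determined by the last two.

**3.2. The Contributions of the Slices.** Take a presentation of $K$ and add one more slice at the end of the line, carrying the factor $\nu^\mu$ from (1). The slices cut the knot into arcs. Adding empty arcs if necessary, number the arcs in their order on the knot by the binary strings of some length $L$. Both $2^L$ and the number $N$ of slices are $O(n^C)$. In this section the one-term relation is imposed only at the end.

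Let $\chi$ be the symmetrization map from uni-trivalent diagrams with legs colored by arcs to Jacobi diagrams on these arcs. It is an isomorphism of coalgebras [BN1]. The value of a slice $\sigma$ is group-like. So it equals $\chi(\exp X_\sigma)$, where $X_\sigma$ is a series of connected diagrams and the exponential refers to disjoint union.

The map $\chi$ commutes with cabling and reversal of strands. So for a change of parentheses, $X_\sigma$ is obtained from a fixed series in three colors by replacing each color with a signed sum of arcs. The other slices involve at most two arcs. Hence, up to degree $k$,
$$X_\sigma=\sum_{\tau}c_\tau(\sigma)\;\tau\big(\ell_{\tau,1}(\sigma),\dots,\ell_{\tau,r}(\sigma)\big).\tag{4}$$
Here $\tau$ runs over a finite list of connected diagrams with numbered legs. The list depends only on $k$ and may contain repetitions. We call its members *pieces*. Each $c_\tau(\sigma)$ is a number, and each $\ell_{\tau,j}(\sigma)$ is a linear combination of arcs coloring the $j$-th leg. All these data are computed in time $f(k)n^C$.

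Thus $Z(K)$ is obtained from $\exp\sum_\sigma X_\sigma$ by symmetrizing the legs on each arc and joining the arcs in order.

**3.3. Trading the Order for Brackets.** Consider a diagram with legs $y_1,\dots,y_r$ colored by arcs $p_1,\dots,p_r$. Regard the legs as noncommuting variables, and put $Y_p=\sum_{p_j=p}y_j$. Symmetrizing and joining means attaching the legs to the line according to the multilinear part of the ordered product $\prod_p\exp Y_p$.

Fix an expression for the Campbell–Hausdorff series,
$$\log(e^{x_0}e^{x_1})=x_0+x_1+\sum_\beta b_\beta\,\beta(x_0,x_1),$$
in which $\beta$ runs over Lie monomials of length at least two.

Write $s\preceq s'$ if the string $s$ is a prefix of $s'$. For a string $s$ of length at most $L$, let $\Lambda_s$ be the logarithm of the ordered product of $\exp Y_p$ over all arcs $p\succeq s$. If $s$ has length $L$, then $\Lambda_s=Y_s$. Otherwise $e^{\Lambda_s}=e^{\Lambda_{s0}}e^{\Lambda_{s1}}$. By downward induction on the length,
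$$\Lambda_s=\sum_{\substack{p\succeq s\\ |p|=L}}Y_p\;+\sum_{\substack{s'\succeq s\\ |s'|<L}}\ \sum_\beta b_\beta\,\beta(\Lambda_{s'0},\Lambda_{s'1}).\tag{5}$$

Start with the empty string and substitute (5) into itself repeatedly. A term of the result is a rooted binary tree assembled from monomials $\beta$. Each of these monomials carries a string, and each leaf carries an arc. They are subject to a single rule:

(∗) if a monomial or a leaf with string $s'$ is substituted for an occurrence of $x_\epsilon$ in a monomial with string $s$, then $s\epsilon\preceq s'$.

The coefficient of the term is the product of the numbers $b_\beta$, and does not depend on the strings. The product $\prod_p\exp Y_p=\sum_q\Lambda_\varnothing^q/q!$ is therefore a sum over sequences of such trees. By STU, attaching legs according to a Lie monomial is the same as joining them by the corresponding tree and attaching its root to the line.

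**3.4. The State Sum.** A *scheme* $\mathcal S$ consists of the following data:

1. a sequence of pieces of total degree at most $k$;
2. a sequence of rooted trees assembled from monomials $\beta$, a single leaf being allowed as a tree;
3. a bijection between the leaves of the trees and the legs of the pieces.

There are finitely many schemes, and they depend only on $k$. Gluing the leaves to the legs and placing the roots on the line in order, we get a Jacobi diagram $D_{\mathcal S}$.

Let $G_{\mathcal S}$ be the graph obtained from $G(D_{\mathcal S})$ by putting a vertex at each leaf and replacing each piece by a single vertex joined to its leaves. It is a minor of a subdivision of $G(D_{\mathcal S})$.

A *state* assigns a string of length less than $L$ to each trivalent vertex of the trees, an arc to each leaf, and a slice to each piece. Its *weight* is the product of the following factors.

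- An edge inside one monomial $\beta$ gives $1$ if the strings at its ends are equal, and $0$ otherwise.
- Any other edge of a tree, except the edge to the root, gives $1$ if (∗) holds, and $0$ otherwise.
- A piece $\tau$ with slice $\sigma$ gives $c_\tau(\sigma)$.
- The edge from this piece to its $j$-th leaf gives the coefficient in $\ell_{\tau,j}(\sigma)$ of the arc assigned to that leaf.

Each factor belongs to a vertex or an edge of $G_{\mathcal S}$. Denote by $\langle\mathcal S,K\rangle$ the sum of the weights of all states. Combining (4) and (5), we obtain the following formula.

**Theorem 3.1.** *There are rational numbers $b_{\mathcal S}$, computable from $\mathcal S$ and independent of the knot, such that for every invariant $v=W\circ Z$ of degree at most $k$*
$$v(K)=\sum_{\mathcal S}b_{\mathcal S}\,W(D_{\mathcal S})\,\langle\mathcal S,K\rangle .\tag{6}$$

Explicitly, $b_{\mathcal S}$ is the product of the numbers $b_\beta$, divided by the factorials of the number of pieces and of the number of trees. $\square$

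## 4. Evaluating the State Sum

**4.1. Paths to the Root.** A *tree decomposition* of a graph is a family of sets of vertices, called *bags*, indexed by the nodes of a tree. Every edge must lie in a bag, and the bags containing any given vertex must form a nonempty subtree. The treewidth is the least possible size of the largest bag, minus one.

For a rooted spanning tree $T$, a *root path* is a path in $T$ from a vertex to the root. A tree decomposition is *$c$-narrow* with respect to $T$ if each bag is covered by $c$ root paths. The bags themselves may be large.

In $G_{\mathcal S}$ take the spanning tree $T_{\mathcal S}$ which consists of the trees of the scheme and one edge at each piece.

**Lemma 3.** *Given a $c$-narrow tree decomposition of $G_{\mathcal S}$ with respect to $T_{\mathcal S}$, one can compute $\langle\mathcal S,K\rangle$ in time $f(k,c)\,n^{Cc}$.*

*Proof.* Call an assignment on a set of vertices *monotone* if, whenever two of them carry strings and one is an ancestor of the other, the string of the ancestor is a prefix of the other string. Every state of nonzero weight is monotone.

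A root path contains at most one piece. A monotone assignment on a subset of a root path is determined by the longest string, the lengths of the other strings, and the slice of that piece. So there are at most $2^{L+1}(L+1)^{d}N$ such assignments, where $d=O(k)$ is the number of vertices of $G_{\mathcal S}$. Since $L=O(\log n)$, we have $(L+1)^d\le f(k)\,n$. Hence a bag has at most $f(k,c)\,n^{Cc}$ monotone assignments, and they are easily listed.

Assign each factor of the weight to a bag containing its vertices. For each bag tabulate the product of its factors over its monotone assignments. Treating the other assignments as zero does not change the state sum.

Now take a bag which is a leaf of the decomposition. Sum its table over the variables which do not occur in the neighboring bag, multiply the table of the neighbor by the result, and remove the leaf. Repeat until one bag remains. The sum of its table is $\langle\mathcal S,K\rangle$. All numbers involved have at most $f(k)\log n$ digits. $\square$

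It remains to find narrow decompositions. Loops and multiple edges play no role in this.

**4.2. Graphs on Surfaces.** The following argument is due to Eppstein [Ep] and Dujmović, Morin and Wood [DMW]. They use it for breadth-first trees. We need it for arbitrary ones, so we recall the proof.

**Lemma 4.** *A connected graph of Euler genus $g$ has a $(2g+3)$-narrow tree decomposition with respect to any rooted spanning tree $T$.*

*Proof.* We may assume that there are at least three vertices. Take a cellular embedding of Euler genus $g$, and add edges until all faces are triangles. Choose a spanning tree $T^*$ of the dual graph which crosses no edge of $T$. By Euler's formula, exactly $g$ edges neither belong to $T$ nor are crossed by $T^*$. Let $R$ be the union of the root paths of their ends.

To each face assign the union of $R$ and the root paths of its three corners. These sets, indexed by $T^*$, are the bags. Each edge lies in one of them. The root and the vertices of $R$ lie in all of them.

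Let $u$ be any other vertex, and let $T_u$ be the subtree formed by $u$ and its descendants. The bags containing $u$ are those of the faces which touch $T_u$. Walk along the boundary of a thin neighborhood of $T_u$, from one side of the edge joining $u$ to its parent to the other side. We visit all these faces and no others. Since $u\notin R$, every edge which we cross is crossed by $T^*$. So the faces form a subtree of $T^*$. $\square$

**4.3. Graphs Without a Pyramid.** In a tree decomposition, the intersections of adjacent bags are called *adhesion sets*. The *torso* of a bag is the subgraph induced on it, with each of its adhesion sets made into a clique.

An *apex graph* is a graph which becomes planar after removal of one vertex. Pyramids are apex graphs. We use the following refinement, by Dvořák and Thomas [DT], of the structure theorem of Robertson and Seymour. It is stated in this form in [DMW].

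**(C)** For every apex graph $P$ there is $l\ge1$ such that every graph without a minor $P$ has a tree decomposition whose adhesion sets have at most $l$ vertices and whose torsos have the following form. After removal of a set $A$ of at most $l$ vertices, the torso is a union $G_0\cup G_1\cup\dots\cup G_s$ with $s\le l$, where:

1. $G_0$ is embedded in a surface of Euler genus at most $l$.
2. The graphs $G_1,\dots,G_s$, called *vortices*, are disjoint. Each $G_i$ meets $G_0$ in vertices $x_{i1},x_{i2},\dots$, which lie in this order on the boundary of a disc. The interiors of these discs are disjoint from each other and from $G_0$.
3. Each vortex $G_i$ has a tree decomposition indexed by a path, with consecutive bags $B_{i1},B_{i2},\dots$ such that $x_{ij}\in B_{ij}$ and $|B_{ij}|\le l+1$.
4. No vertex of $A$ is adjacent to a vertex of $G_0$ lying outside the vortices.

**Lemma 5.** *For every apex graph $P$ there is $c$ such that every connected graph without a minor $P$ has a $c$-narrow tree decomposition with respect to any rooted spanning tree $T$.*

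*Proof.* Take the decomposition (C), and root it at a bag containing the root of $T$. It is enough to find, for each torso $Q$, a tree decomposition whose bags are covered by $c$ root paths of $T$. Indeed, an adhesion set is a clique in both adjacent torsos. So it lies in a bag of each of their decompositions, and we can join these two bags.

Define a rooted forest $F$ on the vertices of $Q$: the parent of $u$ is its nearest proper ancestor in $T$ which belongs to $Q$. If the path between them is not an edge, its interior lies in one component of the complement of $Q$. Then both its ends lie in one adhesion set. So $F$ is a subgraph of $Q$.

If $Q$ contains the root of $T$, this is the only root of $F$. Otherwise every root of $F$ lies in the adhesion set shared with the parent bag. In both cases $F$ has at most $l$ roots.

Call a vertex of $G_0$ outside the vortices *ordinary*. By condition 4, every edge of $Q$ at an ordinary vertex belongs to $G_0$.

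Enlarge $G_0$ as follows. In the $i$-th disc add the edges $x_{ij}x_{i,j+1}$ and a central vertex $z_i$ joined to all the $x_{ij}$. Then add a new root $z$, joined to all the $z_i$ and to the ordinary roots of $F$. At most $2l$ handles are needed for the edges at $z$. So the new graph $G^+$ has Euler genus at most $5l$.

The edges at $z$, the edges $z_ix_{ij}$, and the edges from ordinary vertices to their parents in $F$ form a spanning tree $T^+$ of $G^+$. Apart from $z$ and the $z_i$, a root path of $T^+$ consists of at most one vertex $x_{ij}$ and a chain of ordinary vertices. This chain lies on a root path of $T$.

Apply Lemma 4 to $G^+$ and $T^+$. In each bag delete $z$ and the $z_i$, replace each $x_{ij}$ by $B_{ij}$, and add $A$. Every edge of $Q$ now lies in a bag.

A vertex of the vortex $G_i$ belongs to $B_{ij}$ for an interval of values of $j$. The corresponding vertices $x_{ij}$ form a path in $G^+$, so the bags which contained at least one of them form a subtree. Thus we have a tree decomposition of $Q$. Each of its bags is covered by $(10l+3)(l+2)+l$ root paths of $T$. $\square$

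**4.4. The Proof of Theorem 1.1.** In formula (6) we need only the schemes with $W(D_{\mathcal S})\ne0$. For these, $G(D_{\mathcal S})$ belongs to the support of $v$.

Let $v$ have height at most $t$. We may assume $t\ge1$. Then $P_{t+1}$ is not a minor of $G(D_{\mathcal S})$. All vertices of $P_{t+1}$ have valence at least three, so subdividing edges cannot create this minor. Hence it is not a minor of $G_{\mathcal S}$ either.

By Lemma 5, $G_{\mathcal S}$ has a $c$-narrow tree decomposition with respect to $T_{\mathcal S}$, where $c$ depends only on $t$. It can be found by exhaustive search, in time depending only on $k$. Now Lemma 3 and formula (6) prove the first statement.

If $G(D_{\mathcal S})$ has treewidth at most $g$, then $G_{\mathcal S}$ has a decomposition with bags of at most $g+3$ vertices, and this decomposition is $(g+3)$-narrow. If $G(D_{\mathcal S})$ has Euler genus at most $g$, then so does $G_{\mathcal S}$, and Lemma 4 applies. This proves the second statement. $\square$

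**4.5. Digression: Back to Gauss Diagram Formulas.** For invariants of large height, Theorem 1.6 shows that an exponent almost linear in the degree cannot be avoided in general. The coefficient $1/2$ of [BBHS], however, is easily lowered for large $k$.

By [GPV], an invariant of degree $k$ is a linear combination of counts of based subdiagrams with at most $k$ arrows. Each count is a sum with one variable for each arrow, running over the $n$ crossings. Two variables interact only if their arrows have consecutive endpoints. So the graph of interactions has at most $k$ vertices, all of valence at most four.

Such a graph has treewidth at most $k/3+o(k)$ by a theorem of Fomin, Gaspers, Saurabh and Stepanov [FGSS]. The elimination of variables used in Lemma 3 then takes time $f(v)\,n^{k/3+o(k)}$.

Thus, under ETH, the best exponent valid for all Vassiliev invariants of degree $k$ lies between $\alpha k/\log k$ and $k/3+o(k)$.
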